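# Doubly logarithmic convergence of an inhomogeneous $q$-discrete Toda equation to eigenvalues of Hessenberg totally nonnegative matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Discrete Toda equations generate shifted $LR$ transformations. Watanabe, Shinjo, Yamamoto and Iwasaki showed that an extended $q$-discrete Toda equation converges to the eigenvalues of a Hessenberg totally nonnegative (TN) matrix, and left open the convergence rate, the choice of shifts and the numerical stability. In this paper, we treat these three questions by letting the shift depend on the row. For an $m$-by-$m$ nonsingular Hessenberg TN matrix with $M$ superdiagonals, we compute all eigenvalues to relative accuracy $\varepsilon$ in $O(m\log\log(m/\varepsilon))$ sweeps of $O(Mm)$ operations each. The bound does not depend on the eigenvalue gaps, the condition number or the departure from normality. If the bidiagonal factors are given, it holds in floating-point arithmetic with unit roundoff $u$ down to $\varepsilon=O(Mm^2u)$. Even for tridiagonal matrices, it improves on the worst-case bound of $O(m\log(m/\varepsilon))$ sweeps known for the dqds algorithm. The proof combines a deflating time step that disturbs the remaining eigenvalues very little with an amortized analysis of eigenvalue clusters.

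## 1 Introduction

The Toda flow interpolates the $QR$ algorithm [19], and its time-discretization is the recursion of Rutishauser's quotient-difference algorithm [17]. The differential form with shifts, dqds, computes bidiagonal singular values to high relative accuracy [5]. Discrete hungry Toda equations carry these ideas over to Hessenberg matrices that are totally nonnegative (TN), meaning that no minor is negative. Fukuda et al. introduced shifts into these equations [7], gave a mixed error analysis of a differential form [6], and proved that a Newton shift converges with any order less than two [8].

Watanabe et al. [20] derived an extended $q$-discrete Toda equation that acts on the entries of a Hessenberg matrix. They showed that shifts below the smallest eigenvalue preserve the TN property, and stated convergence to the eigenvalues as discrete time goes to infinity. Their theorem concerns exact arithmetic and gives no rate.

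An asymptotic order does not bound the work, because a cluster of eigenvalues delays the asymptotic regime. To our knowledge, the best worst-case bound for this family of algorithms is due to Li, Gu and Parlett [12]. For an $m$-by-$m$ bidiagonal matrix, their version of dqds reaches relative accuracy $\varepsilon$ in $O(m\log(m/\varepsilon))$ sweeps, failed sweeps included. Koev's reduction [11] brings the eigenvalue problem of a general nonsingular TN matrix to this case. Algorithms with a better dependence on $m$ exist for symmetric tridiagonal matrices [2], but they do not guarantee high relative accuracy in fixed precision.

In this paper, we lower the bound to $O(m\log\log(m/\varepsilon))$ sweeps. We prove it for every nonsingular Hessenberg TN matrix, with rounding errors taken into account (Theorem 4.5). Several tools are adapted from earlier work:

- subtraction-free formulas for traces of inverse powers, known for bidiagonal matrices [21];
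- twisted factorizations [16] and perfect shifts built from eigenvectors [13];
- the combination of bisection with Newton-type steps aimed at clusters [14, 18].

The new ingredients are a time step with monotone row-dependent shifts, the bound on its effect on the other eigenvalues, and the count of the sweeps.

The paper is organized as follows. Section 2 introduces the inhomogeneous equation and its matrix representation. Section 3 interprets it as a deflating $LR$ transformation and analyzes rounding errors. Section 4 gives the shift strategy and proves the main theorem. Section 5 contains concluding remarks.

## 2 Inhomogeneous $q$-discrete Toda equation

In this section, we write the extended $q$-discrete Toda equation in factored variables and give each row its own shift. Eigenvalues are numbered in increasing order, $\lambda_1\le\dots\le\lambda_m$.

The equation of [20] has the matrix form

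$$
(I+\mu^{(n)}G^{(n)})A^{(n+1)}=A^{(n)}(I+\mu^{(n)}G^{(n)}). \tag{2.1}
$$

Here the $A^{(n)}$ are upper Hessenberg and $G^{(n)}$ is nonzero only on its subdiagonal. The first subdiagonal entry of $G^{(n)}$ is $y_1^{(n)}/(1+\mu^{(n)}x_{1,1}^{(n)})$, where $x_{1,1}^{(n)}$ and $y_1^{(n)}$ are the $(1,1)$ and $(2,1)$ entries of $A^{(n)}$. By the implicit $L$ theorem [20, Theorem 3.1], this entry determines the step, which is the $LR$ transformation with shift $-1/\mu^{(n)}$.

No rate can hold for all the parameters allowed in [20]. For a nonsingular TN matrix of order two and $\mu^{(n)}>0$,

$$
\frac{y_1^{(n+1)}}{y_1^{(n)}}=\frac{\det(I+\mu^{(n)}A^{(n)})}{(1+\mu^{(n)}x_{1,1}^{(n)})^2}\ge(1+\mu^{(n)}\lambda_2)^{-2}.
$$

Thus $y_1^{(n)}$ does not even tend to zero if $\sum\mu^{(n)}<\infty$. We will not use the convergence theorem of [20].

We represent the target matrix as

$$
A=LU,\qquad U=U_M\cdots U_1,\qquad M\ge1. \tag{2.2}
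$$

The factor $L$ is unit lower bidiagonal with subdiagonal entries $e_i\ge0$. Each $U_k$ is upper bidiagonal with diagonal entries $q_{k,i}>0$ and superdiagonal entries $f_{k,i}\ge0$. Neville elimination puts every nonsingular Hessenberg TN matrix with $M$ superdiagonals into this form [10]. It creates no entries outside the band, so it takes $O(M^2m)$ operations.

If $e_i=0$, or if $f_{k,i}=0$ for all $k$, then all factors are block triangular in the same way, and the problem splits into two of the same form. We may therefore assume that

$$
e_i>0,\qquad \sum_kf_{k,i}>0,\qquad i=1,\dots,m-1. \tag{2.3}
$$

Then $LU$ and $UL$ are oscillatory, being nonsingular and TN with positive sub- and superdiagonals. In particular, their eigenvalues are positive and simple [9].

Given shifts $s_1,\dots,s_m$, we define, for $i=1,\dots,m$ in turn,

$$
z_{0,i}=1,\qquad z_{k,i}=\frac{z_{k-1,i}+f_{k,i-1}h_{i-1}z_{k,i-1}}{q_{k,i}},\quad k=1,\dots,M, \tag{2.4}
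$$

$$
w_i=1-s_iz_{M,i},\qquad h_i=e_i/w_i\quad(i<m). \tag{2.5}
$$

Terms containing $f_{k,0}$ or $f_{k,m}$ are omitted throughout. The variables at the next time are

$$
q'_{k,i}=\frac{z_{k-1,i}}{z_{k,i}}+f_{k,i}h_i\frac{z_{k-1,i}}{z_{k-1,i+1}},\qquad
e'_i=w_{i+1}h_i\frac{z_{M,i}}{z_{M,i+1}},\qquad f'_{k,i}=f_{k,i}. \tag{2.6}
$$

We call (2.4)–(2.6) the *inhomogeneous $q$-discrete Toda equation*. Let $L'$ and $U'=U'_M\cdots U'_1$ be formed from the primed variables. Let $S=\operatorname{diag}(s_i)$, and let $H$ be unit lower bidiagonal with subdiagonal entries $h_i$.

**Theorem 2.1.** *If all $s_i>0$ and $w_1,\dots,w_{m-1}>0$, then*

$$
(LS^{-1}U)H=H(S^{-1}L'U'). \tag{2.7}
$$

*If also $w_m=0$, then the last row of $S^{-1}L'U'$ is $(0,\dots,0,1)$, and $1$ is its smallest eigenvalue.*

*Proof.* Let $H_k$ be unit lower bidiagonal with subdiagonal entries $h_{k,i}=h_iz_{k,i}/z_{k,i+1}$, so that $H_0=H$. Equations (2.4) and (2.6) give

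$$
q'_{k,i}+f_{k,i-1}h_{k,i-1}=q_{k,i}+f_{k,i}h_{k-1,i},\qquad h_{k,i}q'_{k,i}=q_{k,i+1}h_{k-1,i}.
$$

These are the diagonal and subdiagonal entries of $H_kU'_k=U_kH_{k-1}$, and the superdiagonal entries agree as well. Hence $UH=H_MU'$.

It remains to check that $LS^{-1}H_M=HS^{-1}L'$. The diagonals agree. The $(i+2,i)$ entries agree because $e_{i+1}h_{M,i}=h_{i+1}e'_i$. The $(i+1,i)$ entries agree if and only if $h_{M,i}(1-w_{i+1})/s_{i+1}=h_i(1-w_i)/s_i$, and both sides equal $h_iz_{M,i}$. This proves (2.7).

If $w_m=0$, then $e'_{m-1}=0$ and $\prod_kq'_{k,m}=1/z_{M,m}=s_m$, which gives the last row. Put $\Sigma=\operatorname{diag}((-1)^i)$, $\mathcal L=\Sigma L\Sigma$ and $\mathcal U=\Sigma U\Sigma$. The inverses of $\mathcal L$ and $\mathcal U$ are nonnegative. Define $v>0$ by $v_1=1$ and $v_{i+1}=v_i/h_i$. Then (2.4) and (2.5) say that

$$
(v^\top\mathcal U^{-1})_i=z_{M,i}v_i,\qquad (v^\top\mathcal L)_i=(1-w_i)v_i=s_iz_{M,i}v_i. \tag{2.8}
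$$

So $v$ is a positive left eigenvector, with eigenvalue $1$, of the nonnegative matrix $\mathcal U^{-1}S\mathcal L^{-1}=\Sigma(LS^{-1}U)^{-1}\Sigma$. This matrix therefore has spectral radius $1$. ∎

For $S=sI$, we have $AH=HL'U'$ and $h_1=y_1/(x_{1,1}-s)$. The step is then exactly (2.1) with $\mu=-1/s$, and hence also the transformation studied in [6, 7]. For constant shifts, the variables $w_i$ locate the smallest eigenvalue.

**Lemma 2.2.** *Let $s_1=\dots=s_m=s\ge0$. All of $w_1,\dots,w_m$ are positive if and only if $s<\lambda_1(A)$. In that case $\prod_iw_i=\prod_j(1-s/\lambda_j(A))$.*

*Proof.* Let $Q=\mathcal L-s\mathcal U^{-1}$, with leading $i$-by-$i$ block $Q_i$. If $w_1,\dots,w_{i-1}>0$, then the computation in (2.8) gives $(v_1,\dots,v_i)Q_i=(0,\dots,0,w_iv_i)$. Thus $\det Q_i=w_i\det Q_{i-1}$.

The off-diagonal entries of $Q$ are nonpositive, and $\mathcal L-s\mathcal U^{-1}$ is a regular splitting. By the standard characterizations of nonsingular M-matrices [1, Chapter 6], all $\det Q_i$ are positive if and only if $s\mathcal L^{-1}\mathcal U^{-1}$ has spectral radius less than $1$. This radius is $s/\lambda_1(A)$. Finally, $\det Q=\det(A-sI)/\det A$. ∎

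## 3 Interpretation as a deflating $LR$ transformation

In this section, we show that one time step removes the smallest eigenvalue as soon as it has been enclosed in a short interval. We begin with two perturbation lemmas. The first is due to Koev [11].

**Lemma 3.1.** *In a product of nonsingular nonnegative bidiagonal matrices, multiply one entry of one factor by $\kappa>0$. Then each $\log\lambda_j$ changes by at most $|\log\kappa|$.*

*Proof.* By symmetry, let $\kappa\ge1$. A nonzero minor of a bidiagonal matrix is a product of entries in distinct positions. Hence every entry of the $k$th compound of the product is multiplied by a factor in $[1,\kappa]$. The same then holds for its spectral radius, which is the product of the $k$ largest eigenvalues. Take the quotient for consecutive $k$. ∎

For a diagonal factor, Lemma 3.1 adds up $m$ contributions. The next lemma avoids this loss when the diagonal is monotone.

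**Lemma 3.2.** *Let $B$ be oscillatory, and let $N=\operatorname{diag}(N_i)$ be positive and monotone in $i$. Then*

$$
\min_iN_i\le\lambda_j(NB)/\lambda_j(B)\le\max_iN_i,\qquad j=1,\dots,m.
$$

*Proof.* Write $B=X\Theta X^{-1}$, where the diagonal of $\Theta$ is decreasing. Put $[k]=\{1,\dots,k\}$. We first show that

$$
c_{\mathcal I}:=\det X_{[k],\mathcal I}\,\det(X^{-1})_{\mathcal I,[k]}\ge0\qquad\text{whenever }|\mathcal I|=k. \tag{3.1}
$$

The sign pattern behind (3.1) is known for totally positive matrices [4]. We include a proof for oscillatory ones.

The compounds of $B$ are primitive, so the Perron–Frobenius theorem gives $c_{[k]}>0$. We can thus scale the columns of $X$ so that $X=FR$, with $F$ unit lower and $R$ unit upper triangular. Then $X^{-1}$ has positive leading principal minors, and $X^{-1}=F_0R_0$ with $F_0$ unit lower and $R_0$ upper triangular.

We have $B^n=X(\Theta^nF_0\Theta^{-n})\Theta^nR_0$, and the matrix in parentheses tends to $I$. So the unit lower triangular factor $F_n$ of $B^n$ tends to $F$. The $n$th unshifted $LR$ iterate is $F_n^{-1}BF_n$. It is TN because a nonsingular TN matrix has TN triangular factors [3]. Hence its limit $R\Theta R^{-1}$ is TN, and so is

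$$
R^{-1}=\lim_{n\to\infty}\Theta^{-n}(R\Theta R^{-1})^n.
$$

By Jacobi's formula for minors of an inverse, $\det X_{[k],\mathcal I}=\det R_{[k],\mathcal I}$ is zero or has the sign $(-1)^{\sum\mathcal I-\sum[k]}$. The same argument applies to $B^\top$, whose eigenvector matrix $X^{-\top}$ has positive leading principal minors. It gives the same sign for the second factor in (3.1), which proves (3.1).

Let $P$ be the spectral projector belonging to the $j$th column of $X$. Expanding the leading $k$-by-$k$ minor of $I+\tau P$ by the Cauchy–Binet formula, we obtain $\sum_{\mathcal I} c_{\mathcal I}=1$ and

$$
\sigma_k:=\sum_{i\le k}P_{ii}=\sum_{\mathcal I\ni j}c_{\mathcal I}\in[0,1].
$$

Apply this to the oscillatory matrices $N^\tau B$, $0\le\tau\le1$. Each of their eigenvalues satisfies

$$
\frac{d\log\lambda}{d\tau}=\sum_iP_{ii}\log N_i=\log N_m+\sum_{k<m}\sigma_k(\log N_k-\log N_{k+1}).
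$$

By monotonicity, the right-hand side lies between $\log N_1$ and $\log N_m$. Integration completes the proof. ∎

We now assume that each arithmetic operation and square root has relative error at most $u$, with no overflow or underflow. The case $u=0$ is exact arithmetic. The letter $C$ and the symbol $O(\cdot)$ involve absolute constants only. We fix a tolerance $\gamma>0$ with

$$
C_0Mmu\le\gamma\le10^{-3}, \tag{3.2}
$$

where $C_0\ge100$ is a sufficiently large absolute constant.

A *probe* at $s\ge0$ runs (2.4) and (2.5) with all $s_i=s$. It *fails* at the first $w_i\le0$, and otherwise *passes*. A passing probe also computes the traces

$$
J_\nu=\operatorname{tr}(A-sI)^{-\nu},\qquad\nu=1,2,3,4.
$$

To do so, it replaces $s$ by $s+\tau$ and carries power series modulo $\tau^5$. Let $\psi_i(\tau)$ be the series $(s+\tau)z_{M,i}(s+\tau)/w_i(s)$ with its constant term deleted. Then $w_i(s+\tau)=w_i(s)(1-\psi_i)$, and Lemma 2.2 gives

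$$
h_i(s+\tau)=h_i(s)\sum_{j\ge0}\psi_i^j,\qquad \sum_{\nu\ge1}\frac{J_\nu\tau^\nu}{\nu}=\sum_i\sum_{j\ge1}\frac{\psi_i^j}{j}. \tag{3.3}
$$

Thus (2.4) and (3.3) produce all coefficients of positive order without subtraction.

**Proposition 3.3.** *A probe takes $O(Mm)$ operations. There is a matrix $\tilde A$ of the form (2.2), depending on $s$, with the following properties.*

1. *$|\log(\lambda_j(\tilde A)/\lambda_j(A))|\le\gamma$ for all $j$.*
2. *The computed probe passes if and only if $s<\lambda_1(\tilde A)$.*
3. *If it passes, the computed traces $\hat J_\nu$ approximate those of $\tilde A$ with relative error at most $\gamma$.*

*Proof.* The operation count is clear. The computed $w_i$ is $(1-sz_{M,i}(1+\epsilon_i))(1+\epsilon'_i)$ with $|\epsilon_i|,|\epsilon_i'|\le u$. Put $\tilde z_{M,i}=z_{M,i}(1+\epsilon_i)$ and $\tilde w_i=1-s\tilde z_{M,i}$, and keep the other computed $z_{k,i}$ and $h_i$. Define $\tilde q_{k,i}$ so that (2.4) holds exactly, and put $\tilde e_i=h_i\tilde w_i$. Entries not reached by a failing probe are left unchanged.

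All terms in (2.4) are nonnegative, so each parameter changes by a factor $e^{O(u)}$. Lemmas 3.1 and 2.2 now give the first two claims.

Every computed quantity of order zero is within a factor $e^{O(u)}$ of its exact value for $\tilde A$. A coefficient of order $\nu\in\{1,\dots,4\}$ is computed as a sum of $O(1)$ nonnegative products. Each product consists of $O(1)$ quantities of order zero or their reciprocals, and of earlier coefficients whose positive orders add up to at most $\nu$. By induction, after $n$ updates the error factor of such a coefficient lies between $e^{-C\nu nu}$ and $e^{C\nu nu}$. There are $O(Mm)$ updates, which proves the third claim. ∎

Next we define the *deflating step* for two shifts $0<s^-<s^+$. First, for $i=m,\dots,1$ and $k=M,\dots,1$, compute

$$
z^*_{M+1,i}=1,\quad z^*_{k,i}=\frac{z^*_{k+1,i}+f_{k,i}h^*_{i+1}z^*_{k,i+1}}{q_{k,i}},\quad w_i^*=1-s^-z^*_{1,i},\quad h_i^*=\frac{e_{i-1}}{w_i^*}\ \ (i>1). \tag{3.4}
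$$

Then, for $i=1,\dots,m$, compute $z_{k,i}$ by (2.4), together with

$$
p_i=s^-h^*_{i+1}\sum_kf_{k,i}z^*_{k,i+1}z_{k,i}\quad(i<m),\qquad p_m=0.
$$

Take $w_i=1-s^+z_{M,i}$ as long as this value exceeds $p_i$. From the first index $\ell$ where it does not, take $w_i=p_i$ for all $i\ge\ell$. In both cases, $h_i=e_i/w_i$ for $i<m$. Finally, apply (2.6), and delete the last row and column of every factor. We denote the product of the resulting factors by $A^\flat$.

**Theorem 3.4.** *Let $m\ge2$, $0<s^-<e^{-\gamma}\lambda_1(A)$ and $s^+\ge e^\gamma\lambda_1(A)$. Then the deflating step does not break down and takes $O(Mm)$ operations. The computed $A^\flat$ satisfies (2.2) and (2.3), and*

$$
\left|\log\frac{\lambda_j(A^\flat)}{\lambda_{j+1}(A)}\right|\le\log\frac{s^+}{s^-}+\gamma,\qquad j=1,\dots,m-1.
$$

*Proof.* The recursion (3.4) is the probe at $s^-$ for $(UL)^\top$ with its rows and columns reversed. This matrix has the same spectrum as $A$, so all $w_i^*>0$ by Proposition 3.3.

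Before the index $\ell$, the forward recursion is the probe at $s^+$, which fails. Hence $\ell$ exists and $w_m=0$. For $i<m$, we have $w_i\ge p_i>0$ by (2.3). So the step is well defined, and $A^\flat$ has the stated form.

All symbols below denote computed values, and $x\doteq y$ means $x=e^{O(Mu)}y$. Fix $i$, and put

$$
\alpha_k=f_{k,i-1}h_{i-1}z^*_{k,i}z_{k,i-1},\qquad\beta_k=f_{k,i}h^*_{i+1}z^*_{k,i+1}z_{k,i}.
$$

By (2.4) and (3.4), both $z^*_{k,i}z_{k-1,i}+\alpha_k$ and $z^*_{k+1,i}z_{k,i}+\beta_k$ equal $q_{k,i}z_{k,i}z^*_{k,i}$ up to a factor $e^{O(u)}$. Therefore the sums of nonnegative terms

$$
\Omega_k=z^*_{k+1,i}z_{k,i}+\sum_{j\le k}\beta_j+\sum_{j>k}\alpha_j
$$

satisfy $\Omega_k=e^{O(u)}\Omega_{k-1}$, and so $\Omega_M\doteq\Omega_0$. Multiplying by $s^-$ and using $h_{i-1}/h_i^*\doteq w_i^*/w_{i-1}$, we obtain

$$
p_i+s^-z_{M,i}\doteq s^-z^*_{1,i}+w_i^*\,\frac{p_{i-1}}{w_{i-1}}. \tag{3.5}
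$$

The last term is absent for $i=1$. Note also that $s^-z^*_{1,i}+w_i^*\doteq1$. There are three cases.

- For $i<\ell$, the definition of $w_i$ gives $w_i+s^+z_{M,i}\doteq1$.
- For $i>\ell$, we have $p_{i-1}=w_{i-1}$, so (3.5) gives $w_i+s^-z_{M,i}\doteq1$.
- For $i=\ell$, (3.5) gives $w_\ell+s^-z_{M,\ell}\le e^{CMu}$. The definition of $\ell$ gives $w_\ell+s^+z_{M,\ell}\ge e^{-Cu}$.

Consequently, there are shifts

$$
s^+=s_1=\dots=s_{\ell-1}\ge s_\ell\ge s_{\ell+1}=\dots=s_m=s^-,\qquad s_\ell\in[s^-,s^+],
$$

such that $\xi_i:=w_i+s_iz_{M,i}\doteq1$ for all $i$.

Put $\tilde w_i=w_i/\xi_i$, $\tilde s_i=s_i/\xi_i$ and $\tilde e_i=h_i\tilde w_i$, and define $\tilde q_{k,i}$ so that (2.4) holds exactly. These data satisfy the hypotheses of Theorem 2.1, with $\tilde w_m=0$. Hence the $m-1$ largest eigenvalues of $\tilde L\tilde S^{-1}\tilde U$ are those of the leading block of order $m-1$ of $\tilde S^{-1}\tilde L'\tilde U'$.

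Removing the tildes changes $O(Mm)$ parameters by factors $e^{O(u)}$, and $O(m)$ parameters by factors $e^{O(Mu)}$. Let $S^\flat=\operatorname{diag}(s_1,\dots,s_{m-1})$. By Lemma 3.1,

$$
\lambda_{j+1}(S^{-1}UL)=e^{O(Mmu)}\,\lambda_j\big((S^\flat)^{-1}A^\flat\big).
$$

Both $S$ and $S^\flat$ are monotone, with entries in $[s^-,s^+]$. Applying Lemma 3.2 to each side and using (3.2) completes the proof. ∎

## 4 Doubly logarithmic convergence to matrix eigenvalues

In this section, we choose the shifts and count the probes. The Newton shift $s+1/J_1$ is not fast enough. Since $1/J_1\le(\lambda_2-s)/2$, it at most halves the distance to $\lambda_2$. If $\lambda_2\le(1+\varepsilon)\lambda_1$, it thus needs about $\log_2(1/\varepsilon)$ steps from $s=0$. We use instead a variance, which is small near a tight cluster of any size.

After a passing probe at $s$, we compute

$$
\hat r=\hat J_2/\hat J_3,\qquad\hat V=(1+8\gamma)\hat J_4-\hat J_3^2/\hat J_2,
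$$

$$
a^*=(1-5\gamma)(s+\hat r)-2\hat r^3\hat V^{1/2},\qquad b^*=(1+5\gamma)(s+\hat r). \tag{4.1}
$$

Here and below, the margins absorb the rounding errors of the scalar formulas, because $u\le\gamma/100$.

**Lemma 4.1.** *Let $\tilde\lambda_j$ be the eigenvalues of the matrix $\tilde A$ of Proposition 3.3. Put $d=\tilde\lambda_1-s$, $d_n=\tilde\lambda_{n+1}-\tilde\lambda_1$ and*

$$
K=\sum_{n\ge0}\frac{d^2}{(d+d_n)^2},\qquad W=\sum_{n\ge1}\frac{d_n^2d^4}{(d+d_n)^4}.
$$

*Then $a^*\le\lambda_1(A)\le b^*$, and*

$$
b^*-a^*\le C\big(K^3W^{1/2}+K^{7/2}\gamma^{1/2}d+\gamma s\big).
$$

*Proof.* Let $x_n=1/(d+d_n)$, so that the exact traces of $\tilde A$ are $J_\nu=\sum x_n^\nu$. Put $r=J_2/J_3\ge d$ and

$$
V=J_4-J_3^2/J_2=\sum_nx_n^2(x_n-1/r)^2=\min_c\sum_nx_n^2(x_n-c)^2.
$$

The term with $n=0$ gives $r-d\le rd^2V^{1/2}\le r^3V^{1/2}$. Hence

$$
s+r-r^3V^{1/2}\le\tilde\lambda_1\le s+r.
$$

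By Proposition 3.3 and $J_3^2/J_2\le J_4$, we have $|\hat r/r-1|\le2.1\gamma$ and $V\le\hat V\le V+13\gamma J_4$. Together with $|\log(\tilde\lambda_1/\lambda_1(A))|\le\gamma$, this proves the enclosure.

For the width, note that $J_2=K/d^2$, $J_3\ge d^{-3}$ and $J_4\le K/d^4$. In particular, $r\le Kd$. Taking $c=x_0$ gives $Vd^6\le W$. Substitute these bounds into

$$
b^*-a^*\le C\big(r^3(V+\gamma J_4)^{1/2}+\gamma(s+r)\big).\qquad∎
$$

**Algorithm.** Set $A_1=A$ and $a=0$. For $t=1,\dots,m$, perform the following *stage* on $A_t$.

1. Probe at $s=(1-2\gamma)a$. Put $\zeta_j=s+2^j(1/\hat J_1+\gamma s)$ for $0\le j\le\lceil\log_28m\rceil$. By binary search on $j$, find a failing $\zeta_j$ such that $j=0$ or $\zeta_{j-1}$ passes. Set $b=(1+2\gamma)\zeta_j$.
2. While $b-a>20\gamma b$, perform the following *round*.
   - Probe at $(1-2\gamma)a$, and replace $[a,b]$ by $[a,b]\cap[a^*,b^*]$.
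   - Probe at the midpoint $\zeta$ of the new interval. If it passes, replace $a$ by $\max(a,(1-2\gamma)\zeta)$. Otherwise, replace $b$ by $\min(b,(1+2\gamma)\zeta)$.
3. Output $\hat\lambda_t=b$. If $t<m$, obtain $A_{t+1}=A_t^\flat$ by the deflating step with $s^-=(1-2\gamma)a$ and $s^+=(1+2\gamma)b$, and replace $a$ by $(1-30\gamma)a$.

For the analysis, put

$$
\eta=30\gamma,\qquad\Lambda=\log(1/\eta),\qquad T=\Lambda^2,\qquad\theta_t=\lambda_1(A_t).
$$

Define the *gaps* by $\delta_1=1$ and

$$
\delta_t=\min\{1,\ \log(\theta_t/\theta_{t-1})+2\eta\},\qquad t\ge2.
$$

The *width* of the current interval is $\omega=(b-a)/\theta_t$.

**Lemma 4.2.** *The algorithm does not break down, and $\eta\le\delta_t\le1$. For all $j\ge1$ and $n\ge0$ in range,*

$$
|\log(\hat\lambda_t/\theta_t)|\le\eta,\qquad|\log(\lambda_j(A_{t+n})/\lambda_{j+n}(A_t))|\le n\eta. \tag{4.2}
$$

*Step 1 uses $O(\log\log8m)$ probes and ends with $\omega\le C\delta_t$. A round starts only if $\omega\ge\eta/2$, and it multiplies $\omega$ by at most $2/3$.*

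*Proof.* We use induction on $t$. Suppose that $a\le\theta_t$ and $\theta_t-a\le\delta_t\theta_t$ at the start of stage $t$, as is the case for $t=1$.

The first probe passes by Proposition 3.3. With $d$ as in Lemma 4.1, we have $d/(2m)\le1/\hat J_1\le2d$. So the last $\zeta_j$ exceeds $e^\gamma\theta_t$ and fails, and the binary search is well defined. Whether $j=0$ or $\zeta_{j-1}$ passes, we get $\zeta_j-s\le C(\theta_t-s+\gamma\theta_t)$. Hence $\omega\le C\delta_t$.

By Proposition 3.3 and Lemma 4.1, every round preserves $\theta_t\in[a,b]$, and its first probe passes. The new length of the interval is at most $(b-a)/2+2.1\gamma b\le\frac23(b-a)$.

On exit, $\log(b/a)\le20.5\gamma$, so $\log(s^+/s^-)\le25\gamma$. Theorem 3.4 applies and moves each remaining $\log\lambda_j$ by at most $26\gamma$. This gives (4.2) and $\theta_{t+1}\ge e^{-26\gamma}\theta_t$, whence $\delta_{t+1}\ge\eta$. The new value of $a$ lies in $[e^{-2\eta}\theta_t,\theta_{t+1}]$, which gives the induction hypothesis for $t+1$. ∎

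In particular, no stage has more than $O(\Lambda)$ rounds. We now show that few stages can come near this bound. Call stage $t$ *crowded* if, for some $1\le n\le m-t$,

$$
\delta_t+\delta_{t+1}+\dots+\delta_{t+n}\le(n+1)\delta_t/T. \tag{4.3}
$$

**Lemma 4.3.** *At most $4m/\Lambda$ stages are crowded.*

*Proof.* Group the stages into classes according to the interval $(2^{-j-1},2^{-j}]$ containing $\delta_t$. There are at most $2\Lambda$ classes.

In a given class, take the first crowded stage $t$ and a block $\{t,\dots,t+n\}$ satisfying (4.3). This block contains at most $2(n+1)/T$ members of the class. Repeat with the first crowded stage of the class after the block. The resulting blocks are disjoint and cover all crowded stages of the class. So the class has at most $2m/T$ crowded stages. ∎

Call $t'$ a *child* of $t$ if $t$ is the largest index less than $t'$ with $\delta_t>\delta_{t'}$. Let $E_t$ be the number of children of $t$. An index is a child of at most one other index, so

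$$
\sum_tE_t\le m. \tag{4.4}
$$

**Proposition 4.4.** *A stage $t$ that is not crowded has $O((E_t+1)\log\Lambda)$ rounds.*

*Proof.* By Lemma 4.2, only $O(1)$ rounds start with $\omega>\delta_t$, and only $O(\log\Lambda)$ rounds start with $\omega<16T\eta$. We therefore consider a round with

$$
16T\eta\le\omega\le\delta_t.
$$

Let $\mathcal D$ consist of $\eta$, $\delta_t$ and the gaps of the children of $t$. Put

$$
\chi=\max_{\delta\in\mathcal D}\min(\delta/\omega,\ \omega/\delta).
$$

Then $\eta\le\eta/\omega\le\chi\le1$. We claim that the width $\omega'$ after the round satisfies

$$
\omega'\le CT^{9/2}\chi^{1/2}\omega. \tag{4.5}
$$

Apply Lemma 4.1 to the first probe of the round. For $n\ge1$, put

$$
\rho_n=d_n/\tilde\lambda_1,\qquad\phi_n=\min(\rho_n/\omega,\ \omega/\rho_n),\qquad\Delta_n=\delta_{t+1}+\dots+\delta_{t+n}.
$$

By (4.2) and Proposition 3.3, $\log(1+\rho_n)$ differs from $\log(\theta_{t+n}/\theta_t)$ by at most $n\eta+2\gamma\le2n\eta$. Hence

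$$
\rho_n\ge\Delta_n-4n\eta. \tag{4.6}
$$

If $\delta_{t+1},\dots,\delta_{t+n}$ are all less than $1$, then also

$$
\log(1+\rho_n)\le\Delta_n. \tag{4.7}
$$

Suppose first that $n\ge2T$. Since the stage is not crowded, $\Delta_n\ge n\delta_t/(2T)$. By (4.6) and $\delta_t\ge16T\eta$,

$$
\rho_n\ge\frac{n\delta_t}{4T},\qquad\phi_n\le\frac{4T\chi}{n}. \tag{4.8}
$$

Suppose next that $1\le n<2T$. Let $\Gamma=\max(\delta_{t+1},\dots,\delta_{t+n})$ and $\Gamma'=\min(\Gamma,\delta_t)$. If $\Gamma<\delta_t$, then an index attaining the maximum is a child of $t$. Thus $\Gamma'\in\mathcal D$ in any case. There are two possibilities.

- If $\omega\le\Gamma'$, then $4n\eta\le\omega/2$, and (4.6) gives $\rho_n\ge\Gamma'/2$. So $\phi_n\le2\omega/\Gamma'\le2\chi$.
- If $\omega>\Gamma'$, then $\Gamma=\Gamma'<\omega\le1$. By (4.7), $\min(\rho_n,\omega)\le2\log(1+\rho_n)\le4T\Gamma$. So $\phi_n\le4T\Gamma/\omega\le4T\chi$.

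Together with (4.8), these bounds give $\sum_n\phi_n^2\le CT^3\chi^2$.

The probe is made at $(1-2\gamma)a$, so $d\le2\omega\tilde\lambda_1$. By (4.8),

$$
K\le2T+1+\sum_{n\ge2T}(8T/n)^2\le CT.
$$

Moreover,

$$
W\le\sum_n\min(d_n,\ d^2/d_n)^2\le16\,\tilde\lambda_1^2\omega^2\sum_n\phi_n^2\le CT^3\tilde\lambda_1^2\omega^2\chi^2.
$$

Lemma 4.1 now yields

$$
\omega'\le C\big(T^{9/2}\chi\omega+T^{7/2}\gamma^{1/2}\omega+\gamma\big).
$$

Since $\gamma\le\chi\le1$ and $\gamma\le\chi\omega$, this proves (4.5).

It remains to count the rounds. The points $\log\delta$, $\delta\in\mathcal D$, divide $[\log\eta,\log\delta_t]$ into at most $E_t+1$ intervals, each of length at most $\Lambda$. The distance from $\log\omega$ to the nearest of these points is $D=-\log\chi$. By Lemma 4.2 and (4.5), a round lowers $\log\omega$ by at least

$$
\max\big(\log(3/2),\ D/2-\beta\big),\qquad\text{where }1\le\beta=O(\log\Lambda).
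$$

In each interval, $O(\beta)$ rounds start with $D\le4\beta$. Every other round lowers $\log\omega$ by at least $D/4$. In the upper half of the interval, such a round multiplies the distance to the upper endpoint by at least $5/4$. In the lower half, it leaves the interval or multiplies the distance to the lower endpoint by at most $3/4$. These distances lie between $4\beta$ and $\Lambda$, so there are $O(\log\Lambda)$ such rounds in each interval. ∎

Combining these results, we obtain the main theorem.

**Theorem 4.5.** *There is an absolute constant $C_1$ with the following property. Let $A$ be any matrix of order $m\ge2$ given in the form (2.2), and let $\varepsilon>0$ satisfy*

$$
C_1Mm^2u\le\varepsilon\le1/2.
$$

*Split $A$ into blocks satisfying (2.3), and apply the algorithm to each block with $\gamma=\varepsilon/(1000m)$. Then no breakdown occurs, and the outputs, sorted in increasing order, satisfy*

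$$
|\hat\lambda_j-\lambda_j(A)|\le\varepsilon\,\lambda_j(A),\qquad j=1,\dots,m.
$$

*The computation uses at most $m-1$ time steps of the inhomogeneous $q$-discrete Toda equation and $O(m\log\log(m/\varepsilon))$ probes, failed probes included. Its total cost is $O(Mm^2\log\log(m/\varepsilon))$ operations.*

*Proof.* With $C_1=1000C_0$, condition (3.2) holds for every block. The counts add over the blocks, and sorting preserves a common relative error bound. So it suffices to treat one block.

By (4.2), $|\log(\hat\lambda_t/\lambda_t(A))|\le t\eta\le0.03\,\varepsilon$, which gives the accuracy.

By Lemmas 4.2 and 4.3, the crowded stages contribute $O(m/\Lambda)\cdot O(\Lambda)=O(m)$ rounds. By Proposition 4.4 and (4.4), the other stages contribute $O(m\log\Lambda)$ rounds. Each round has two probes, and step 1 adds $O(m\log\log8m)$ probes in all. Finally, $\Lambda=O(\log(m/\varepsilon))$, and each probe or time step takes $O(Mm)$ operations. ∎

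Theorem 4.5 has three immediate consequences.

**Matrices given by their entries.** In exact arithmetic, Neville elimination costs $O(M^2m)=O(Mm^2)$ operations. So the bound holds for every nonsingular Hessenberg TN matrix given by its entries, which covers the setting of [20]. In floating-point arithmetic we start from the factors, because rounded entries need not determine small eigenvalues to any relative accuracy.

**Bidiagonal singular values.** Take $M=1$ and $f_{1,i}=1$. Let $q_{1,i}$ and $e_i$ be the squares of the diagonal and superdiagonal entries of a nonsingular bidiagonal matrix. Then the eigenvalues of $A$ are its squared singular values. We obtain them in $O(m\log\log(m/\varepsilon))$ sweeps, compared with $O(m\log(m/\varepsilon))$ in [12].

**General TN matrices.** Starting from the bidiagonal decomposition of any nonsingular TN matrix, Koev's algorithm [11] reduces its eigenvalue problem to the preceding case. The reduction takes $O(m^3)$ operations and changes the eigenvalues by $O(m^3u)$ in the relative sense. Theorem 4.5 then finishes the computation in $O(m^2\log\log(m/\varepsilon))$ operations. This route is preferable when $M$ is comparable to $m$.

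## 5 Concluding remarks

In this paper, we allowed the shift of the extended $q$-discrete Toda equation to vary from row to row. With monotone shifts, one time step removes the smallest eigenvalue and moves the others by little more than the relative spread of the shifts. We then showed that a variance bound, safeguarded by bisection, finds suitable shifts in $O(\log\log(m/\varepsilon))$ probes per eigenvalue, averaged over the spectrum. This replaces asymptotic convergence by a uniform bound that holds in floating-point arithmetic.

The bound concerns the total work, and a single stage may still be slow. We have not optimized the constants, we claim no matching lower bound, and we report no numerical experiments. It remains to compare the algorithm with tuned implementations of dqds [12, 15], and to construct the deflating step directly for TN matrices with several subdiagonals.
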